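# Quantum matter and measurement-induced dynamics in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic limit of the photon-counting trajectories of Fermi and Bose Hubbard models under global light scattering, for any interaction and dimension. The photon record and the conditional order parameter converge to the response of the closed model to a single classical white noise. The order parameter becomes sharp when the detection efficiency $\eta$ and atom number $N$ satisfy $\eta N^2\to\infty$, and this condition is optimal. The measurement creates long-range order with a universal $t^3$ onset. Without interactions we obtain the mean order exactly: it persists for a condensate and decays for a Fermi sea. Feedback that only switches the probe and the tunnelling brings the Fermi sea arbitrarily close to saturated Néel order, in a time independent of $N$.

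**Resumen.** Determinamos el límite termodinámico de las trayectorias de fotodetección en modelos de Hubbard con dispersión global de luz. El parámetro de orden condicionado converge a la respuesta del sistema cerrado a un ruido blanco clásico. Obtenemos el umbral de eficiencia, el crecimiento del orden de largo alcance, su evolución exacta sin interacciones y un protocolo de retroalimentación que prepara orden de Néel.

---

The notes of Caballero-Benítez [1] describe how counting the photons lost from a cavity orders atoms in an optical lattice. Bosons develop giant density oscillations and fermions develop antiferromagnetic order. Both effects tolerate poor detectors and can be held by feedback. Here these effects are established, and their limits found, for macroscopic systems at a fixed measurement rate. We use the effective model of [1] at zero detuning, where the light is adiabatically eliminated and mediates no interaction. The topics are:

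- Hubbard models and initial states
- Long-range order from the back-action of photon loss
- Feedback and control of the order
- Conclusions

## I. Hubbard models and initial states

Consider $N$ atoms on a periodic hypercubic lattice of even side in $D$ dimensions, with $L$ sites and $N/L\to\nu>0$. With $\hbar=1$,

$$
H=K+V,\qquad K=-J\sum_\sigma\sum_{\langle i,j\rangle}(a^\dagger_{i\sigma}a_{j\sigma}+\mathrm{H.c.}).
$$

For fermions $V=U\sum_i n_{i\uparrow}n_{i\downarrow}$, and for spinless bosons $V=\frac U2\sum_i n_i(n_i-1)$. We take $J>0$ and any real $U$.

The light couples to

$$
F=\sum_{i,\sigma}f_{i\sigma}n_{i\sigma},\qquad \varphi=F/N,
$$

where $f_{i\sigma}\in[-1,1]$ has period two in each direction. Thus $\|\varphi\|\le1$. We call $F$ *staggered* if it is the even–odd imbalance, $f_{i\sigma}=(-1)^i$, or the staggered magnetization, $f_{i\uparrow}=-f_{i\downarrow}=(-1)^i$.

Write $\|X\|_\rho=(\operatorname{Tr}\rho X^\dagger X)^{1/2}$. The initial states $\rho$, one for each $L$, satisfy two conditions.

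**(H1)** Let $A$ be bounded, number conserving and supported in a fixed box, and let $\bar A$ be the average of its translates by $(2\mathbb Z)^D$. Then $\|\bar A-\omega(A)\|_\rho\to0$ for some number $\omega(A)$.

**(H2)** For bosons, $\sup_{L,i}\operatorname{Tr}\rho\,n_i^p<\infty$ for every $p$.

These conditions hold for period-two Fock states and for the ideal condensate. By Wick's theorem they hold for the Fermi sea. Condition (H1) also holds for any translation-invariant states that converge locally to a state ergodic under $(2\mathbb Z)^D$. Indeed, the fluctuation of $\bar A$ is at most that of the average over a fixed large block.

## II. Long-range order from the back-action of photon loss

### A. General scheme of the monitored dynamics

The jump operator is $c=\sqrt\gamma F$, with $\gamma>0$ fixed. The efficiency $\eta\in(0,1]$ may depend on $N$. Define

$$
\Gamma=\eta\gamma N^2,\qquad \mathcal L\rho=-i[H,\rho]-\tfrac\gamma2[F,[F,\rho]],\qquad \mathcal J\rho=\Gamma\varphi\rho\varphi .
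$$

Given detections at $t_1<\dots<t_n\le t$, the unnormalized state is [2]

$$
e^{(t-t_n)(\mathcal L-\mathcal J)}\mathcal J\cdots\mathcal J\,e^{t_1(\mathcal L-\mathcal J)}\rho. \tag{1}
$$

Its trace is the probability density of the record. We write $\langle\cdot\rangle_t$ and $\operatorname{Var}_t$ for the mean and variance in the normalized state, and $N_{ph}(t)$ for the number of detections.

The effects reviewed in [1] were obtained from trajectories on finite lattices (eight sites for the antiferromagnet), from a large-$N$ analysis of free bosons, and from a mean-field decoupling for free fermions [3–5]. A signal-to-noise estimate in [5] suggested the requirement $\eta\gtrsim J/\gamma N^2$.

Classical stochastic trajectories are known for highly occupied modes [6,7] and for collective or long-range spin models [8,9]. These descriptions use semiclassical or spin-wave approximations, which are not controlled for a Hubbard model at fixed filling. Monitoring on the scale of Gaussian fluctuations is studied in [10]. Below, $F$ changes by order $N$ and the matter is treated exactly.

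For a continuous real function $\theta$ with $\theta(0)=0$, define

$$
H_\theta=e^{i\theta F}He^{-i\theta F},\qquad i\dot W=H_{\theta(t)}W,\qquad W(0)=1,\qquad \varphi_\theta(t)=W(t)^\dagger\varphi W(t).
$$

Here $H_\theta$ is the Hubbard Hamiltonian with phases $e^{i\theta(f_{i\sigma}-f_{j\sigma})}$ on its hopping terms. Lemma 1 shows that the limit

$$
m_\theta(t)=\lim_{L\to\infty}\operatorname{Tr}\rho\,\varphi_\theta(t)
$$

exists. Let $B$ be a standard Brownian motion and set

$$
m(t)=m_{\sqrt\gamma B}(t).
$$

**Theorem 1.** *Assume (H1) and (H2).*

*(i) If $\Gamma\to\infty$, then, jointly in law,*

$$
\frac{N_{ph}(t)}{\Gamma}\to\int_0^t m(t')^2dt',\qquad \langle\varphi^2\rangle_{t}\to m(t)^2 .
$$

*The first convergence is uniform on bounded intervals. The second holds at any finite set of positive times. Moreover, for every initial state, every $N$ and all $t\ge(32DJ\Gamma)^{-1/2}$,*

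$$
\mathbb E\operatorname{Var}_t(\varphi^2)\le8\sqrt{2DJ/\Gamma}. \tag{2}
$$

*(ii) If $\Gamma\to\lambda<\infty$, the detections converge in law to a Poisson process with random intensity $\lambda m(t)^2$, and*

$$
\liminf_{L\to\infty}\mathbb E\operatorname{Var}_t(\varphi^2)\ge e^{-\lambda t}\operatorname{Var}[m(t)^2].
$$

In case (i), the distribution of $|\varphi|$ in a single run concentrates at one value, whose law does not depend on $\eta$. A trajectory of a macroscopic system is therefore obtained as follows:

1. Draw a Brownian path $B$.
2. Evolve the closed Hubbard model with the hopping phases given by $\theta=\sqrt\gamma B$.
3. Read the order parameter from $|m(t)|$ and the count rate from $\Gamma m(t)^2$.

### B. Derivation of the limiting trajectories

The commutator $[H_\theta,F]$ is a one-body operator whose single-particle norm is at most $v=4DJ$. Hence

$$
\|\varphi_\theta(t)-\varphi_\theta(t')\|\le v|t-t'|. \tag{3}
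$$

We use the Lieb–Robinson bound [11] in the following form. Consider a time-dependent nearest-neighbour Hamiltonian with arbitrary on-site terms. Suppose the bond terms touching a box of radius $R$ have norm at most $b$. Deleting the bonds that leave the box changes the evolution of an observable $A$ at its centre by at most $C\|A\|R^De^{Cbt-R}$. For fermions, $A$ and all terms must be even. For bosons we first truncate the occupations, a standard device used for example in [12].

**Lemma 1.** *For every $\theta$ and $t$ there is a number $m_\theta(t)$ with $\|\varphi_\theta(t)-m_\theta(t)\|_\rho\to0$. It is continuous in $\theta$ for the uniform norm on $[0,t]$.*

*Proof.* All constants below are independent of $L$ and $\theta$, and are uniform on bounded time intervals. Write $F=\sum_xF_x$ as a sum over cells of $2^D$ sites.

Consider bosons first. For a Hilbert–Schmidt operator $\xi$, let

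$$
M_p(\xi)=\max_i\|(n_i+1)^{p/2}\xi\|_2^2 .
$$

If $h_{ij}$ is a hopping term, the matrix elements of $[h_{ij},(n_i+1)^p]$ are bounded by $C_p(n_i+1)^{p-1/2}(n_j+1)^{1/2}$. Young's inequality gives

$$
\pm i[h_{ij},(n_i+1)^p]\le C_p\big[(n_i+1)^p+(n_j+1)^p\big].
$$

By Grönwall's inequality, evolution forward or backward in time increases $M_p$ by at most a constant factor.

Fix an integer $q$. Let $F_x^q$ be $F_x$ with each occupation $n$ replaced by $\min(n,q)$, so $\|F^q_x\|\le Cq$. Take a box of radius $q^2$ around $x$. Replace each hopping term $h$ touching it by $\Pi h\Pi$, where $\Pi$ restricts the two occupations to at most $q$. Call the resulting propagator $\widetilde W$.

The difference $h-\Pi h\Pi$ vanishes unless one of the two occupations is at least $q$. Therefore

$$
\|(h-\Pi h\Pi)\xi\|_2\le C_p\,q^{1-p/2}M_p(\xi)^{1/2},
$$

and the same bound holds for $(F_x-F^q_x)\xi$. Duhamel's formula, with the untruncated evolution acting on $\xi$, gives

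$$
\|(W-\widetilde W)\xi\|_2+\|(W^\dagger-\widetilde W^\dagger)\xi\|_2\le C_p\,q^{2D+1-p/2}M_p(\xi)^{1/2}.
$$

Apply this to $\xi=\rho^{1/2}$ and to $\xi=F_x^qW\rho^{1/2}$. The latter has $M_p\le C_pq^2$, because $F^q_x$ commutes with the occupations. With $p=4D+6$ we obtain

$$
\|W^\dagger F_xW-\widetilde W^\dagger F_x^q\widetilde W\|_\rho\le C/q .
$$

For fermions no truncation is needed: take $F^q_x=F_x$ and $\widetilde W=W$.

Now apply the Lieb–Robinson bound with $b\le Cq$ and $R=q^2$. It replaces $\widetilde W^\dagger F_x^q\widetilde W$ by a bounded, number-conserving operator $A_x^q$ in the box, with an error that vanishes as $q\to\infty$. The $A^q_x$ are translates of $A_0^q$. Averaging over $x$ and using (H1),

$$
\limsup_{L\to\infty}\Big\|\varphi_\theta(t)-\frac{\omega(A_0^q)}{2^D\nu}\Big\|_\rho\le\epsilon_q,\qquad \epsilon_q\to0,
$$

uniformly in $\theta$. The numbers $\omega(A_0^q)/2^D\nu$ are thus uniformly Cauchy, and their limit is $m_\theta(t)$. Each is continuous in $\theta$, since $A_0^q$ is norm continuous in $\theta$ by Duhamel's formula. ∎

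It is well known that dephasing is an average over classical noise; see, for example, [13]. We apply this to all correlation functions of the record. For $t_1\le\dots\le t_n$, define $G$ by

$$
\Gamma^nG(t_1,\dots,t_n)=\operatorname{Tr}\big[\mathcal Je^{(t_n-t_{n-1})\mathcal L}\cdots\mathcal Je^{t_1\mathcal L}\rho\big].
$$

Summing (1) over unspecified detections replaces $\mathcal L-\mathcal J$ by $\mathcal L$. Hence $\Gamma^nG$ is the $n$th factorial moment density of the record. Weighting the record by $\langle\varphi^{2r}\rangle_t$, with $t\ge t_n$, appends $r$ arguments $t$ to $G$.

**Lemma 2.** *With $\theta=\sqrt\gamma B$,*

$$
G(t_1,\dots,t_n)=\mathbb E\|\varphi_\theta(t_n)\cdots\varphi_\theta(t_1)\|_\rho^2\ \longrightarrow\ \mathbb E\prod_{j=1}^n m(t_j)^2 . \tag{4}
$$

*Proof.* The unitary $\mathcal U=e^{-i\theta F}W$ solves the Itô equation

$$
d\mathcal U=(-iH-\tfrac\gamma2F^2)\,\mathcal U\,dt-i\sqrt\gamma F\,\mathcal U\,dB .
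$$

Averaging its action over an interval of length $t$ gives $e^{t\mathcal L}$. Disjoint intervals are independent, and $\mathcal U^\dagger\varphi\,\mathcal U=\varphi_\theta$. This proves the equality.

Replace the factors by numbers one at a time, starting from the right. Since $\|\varphi_\theta\|\le1$,

$$
\Big\|\varphi_\theta(t_n)\cdots\varphi_\theta(t_1)-\prod_jm_\theta(t_j)\Big\|_\rho\le\sum_j\|\varphi_\theta(t_j)-m_\theta(t_j)\|_\rho .
$$

Lemma 1 and bounded convergence give the limit. ∎

**Lemma 3.** *For $t\ge\tau>0$, let $Z=[N_{ph}(t)-N_{ph}(t-\tau)]/\Gamma\tau$. For every initial state,*

$$
\mathbb E\langle(\varphi^2-Z)^2\rangle_t\le8v\tau+\frac1{\Gamma\tau}. \tag{5}
$$

*Proof.* Extend $G$ symmetrically in its arguments. With integrals over $[t-\tau,t]$, the left side equals

$$
G(t,t)-\frac2\tau\int G(t',t)\,dt'+\frac1{\tau^2}\iint G(t',t'')\,dt'dt''+\frac1{\Gamma\tau^2}\int G(t')\,dt' .
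$$

By (3) and the equality in (4),

$$
|G(t',t)-G(t,t)|\le2v\tau,\qquad |G(t',t'')-G(t,t)|\le4v\tau .
$$

Finally, $G\le1$. ∎

*Proof of Theorem 1.* (i) The joint moments of the increments of $N_{ph}/\Gamma$ differ from the normalized factorial moments by $O(1/\Gamma)$. By Lemma 2 they converge to the moments of the increments of $\int m^2$. These variables are bounded, so their moments determine their law. The paths are increasing and the limit is continuous, so the convergence is uniform on bounded intervals.

For fixed $\tau$, the variable $Z$ converges jointly with the record to $\tau^{-1}\int_{t-\tau}^tm^2$. By (3), this is within $2v\tau$ of $m(t)^2$. The left side of (5) equals

$$
\mathbb E\operatorname{Var}_t(\varphi^2)+\mathbb E\big(\langle\varphi^2\rangle_t-Z\big)^2 .
$$

Letting $L\to\infty$ and then $\tau\to0$ proves the second convergence. Choosing $\tau=(8v\Gamma)^{-1/2}$ proves (2).

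(ii) For $u\ge0$ supported in $[0,t]$,

$$
\mathbb E\,e^{-\int u\,dN_{ph}}=\sum_{n\ge0}(-\Gamma)^n\int_{t_1<\dots<t_n}G(t_1,\dots,t_n)\prod_j(1-e^{-u(t_j)})\,dt_j .
$$

The $n$th term is bounded by $(\Gamma t)^n/n!$. By Lemma 2 the sum tends to $\mathbb E\exp[-\lambda\int(1-e^{-u})m^2]$, the Laplace functional of the stated process.

The same expansion gives

$$
\operatorname{Tr}\big[\varphi^{2r}e^{t(\mathcal L-\mathcal J)}\rho\big]\to\mathbb E\big[m(t)^{2r}e^{-\lambda\int_0^tm^2}\big].
$$

The empty record alone therefore contributes, in the limit,

$$
\min_a\mathbb E\big[(m(t)^2-a)^2e^{-\lambda\int_0^tm^2}\big]\ge e^{-\lambda t}\operatorname{Var}[m(t)^2]
$$

to $\mathbb E\operatorname{Var}_t(\varphi^2)$. ∎

### C. Gallery of exact results

From now on $F$ is staggered and $\rho$ is translation invariant. Translation by one site sends $c$ to $-c$, so every conditional state has a symmetric distribution of $\varphi$. For $\Gamma\to\infty$ this distribution has two peaks, at $\pm m(t)$, as seen on eight sites in [5]. If $\rho$ is pure and $\eta=1$, the state is a macroscopic superposition.

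The staggered structure factor $\operatorname{Var}_t(F)/L$ is then of order $L$ whenever $m(t)\neq0$. The mean long-range order is measured by

$$
S(t)=\lim_{L\to\infty}\mathbb E\langle\varphi^2\rangle_t=\mathbb E\,m(t)^2 .
$$

**Theorem 2.** *Let $e_K=\lim\operatorname{Tr}\rho K/N$. For every $U$ and $D$,*

$$
S(t)=\tfrac{16}{3}\gamma e_K^2\,t^3+O(t^{7/2})\qquad(t\to0).
$$

*If $e_K\ne0$ and $[\rho,H]=0$, then $S(t)>0$ for every $t>0$. In that case $\mathbb E\operatorname{Var}_t(\varphi^2)\to0$ if and only if $\eta N^2\to\infty$.*

*Proof.* Split $K=T+T^\dagger$ with $[F,T]=2T$, and put $w(t)=\frac2N\operatorname{Tr}\rho\,W^\dagger TW$. Then

$$
\frac{d}{dt}\operatorname{Tr}\rho\,\varphi_\theta(t)=2\operatorname{Im}\big(e^{2i\theta(t)}w(t)\big).
$$

Translation by one site exchanges $T$ and $T^\dagger$. Hence $w(0)=\operatorname{Tr}\rho K/N$, and also $m_\theta(0)=0$.

The commutator $[H_\theta,T]$ is a sum of $O(L)$ local polynomials in the field operators. Thus $|\dot w|\le C$, using the moment bounds of Lemma 1 for bosons. It follows that, uniformly in $\theta$,

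$$
m_\theta(t)=2e_K\int_0^t\sin2\theta(t')\,dt'+O(t^2). \tag{6}
$$

So $m(t)=4\sqrt\gamma\,e_K\int_0^tB\,dt'+O(t^2)$ in mean square. The identity $\mathbb E(\int_0^tB\,dt')^2=t^3/3$ gives the first claim.

Suppose $\rho$ is stationary. The path $\theta=0$ gives $m_\theta(t)=0$. Take instead $\theta=0$ until $t-\delta$, followed by a linear rise to $\pi/4$. By (6), this gives $4e_K\delta/\pi+O(\delta^2)$, which is nonzero for small $\delta$.

Every uniform neighbourhood of either path has positive Wiener measure. The continuity in Lemma 1 then shows that $m(t)^2$ is not almost surely constant. Hence $S(t)>0$, and Theorem 1, applied along subsequences, gives the equivalence. ∎

The measurement thus creates long-range order in any dimension, including $D=1$. At leading order in time the interaction enters only through $e_K$.

For $U=0$ we can follow the order at all times. Let $\varepsilon(\mathbf k)=-2J\sum_{\alpha}\cos k_\alpha$ and $\mathbf Q=(\pi,\dots,\pi)$. Assume that

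$$
\mu_L=\frac1N\sum_\sigma\sum_{\varepsilon(\mathbf k)<0}\operatorname{Tr}\rho\,(n_{\mathbf k\sigma}-n_{\mathbf k+\mathbf Q,\sigma})\ \delta_{|\varepsilon(\mathbf k)|}
$$

converges weakly to a positive measure $\mu$ on $[0,2DJ]$. For the condensate, $\mu=\delta_{2DJ}$. For the half-filled Fermi sea, $\mu$ has a density $g(E)$ equal to twice the normalized density of states.

**Theorem 3.** *Let $U=0$, and write $a=2E$, $a'=2E'$, $\beta=2\gamma$. Then*

$$
\int_0^\infty e^{-st}S(t)\,dt=\iint X(s;E,E')\,d\mu(E)\,d\mu(E'),
$$

*where*

$$
X=\frac{4\beta aa'(s+\beta)}{s^2(s+\beta)^2(s+4\beta)+2s(s+\beta)(s+3\beta)(a^2+a'^2)+(s+2\beta)(a^2-a'^2)^2}. \tag{7}
$$

*The order that survives is*

$$
\lim_{t\to\infty}S(t)=\frac13\sum_{E>0}\mu(\{E\})^2. \tag{8}
$$

*For the half-filled Fermi sea, as $t\to\infty$,*

$$
\int_0^tS(t')\,dt'\sim\sqrt{\frac{\pi\gamma t}{3}}\times
\begin{cases}\displaystyle\int g(E)^2dE,&D\ge2,\\[6pt] \dfrac{\ln Jt}{2\pi^2J},&D=1.\end{cases} \tag{9}
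$$

*Proof.* On the pair of modes $(\mathbf k,\mathbf k+\mathbf Q)$, the single-particle parts of $H$ and $F$ are $-E\sigma^z$ and $\pm\sigma^x$, with $E=|\varepsilon(\mathbf k)|$. Conjugation by $\sigma^z$ removes the sign. Modes with $E=0$ do not contribute. Therefore

$$
m(t)=\int x_E(t)\,d\mu(E),
$$

where the Bloch vectors $\mathbf r_E=(x,y,z)$ start at $(0,0,1)$ and share one noise:

$$
dx=ay\,dt,\qquad dy=-(ax+\beta y)\,dt-\sqrt{2\beta}\,z\,dB,\qquad dz=-\beta z\,dt+\sqrt{2\beta}\,y\,dB .
$$

Write $C_{xy}=\mathbb E\,x_Ey_{E'}$, and similarly for the other components. Itô's formula gives the closed system

$$
\begin{aligned}
\dot C_{xx}&=aC_{yx}+a'C_{xy},\\
\dot C_{xy}&=aC_{yy}-a'C_{xx}-\beta C_{xy},\\
\dot C_{yx}&=a'C_{yy}-aC_{xx}-\beta C_{yx},\\
\dot C_{yy}&=-aC_{xy}-a'C_{yx}-2\beta(C_{yy}-C_{zz}),\\
\dot C_{zz}&=2\beta(C_{yy}-C_{zz}).
\end{aligned}
$$

Initially $C_{zz}=1$ and the others vanish. Let $X$ and $Y$ be the Laplace transforms of $C_{xx}$ and $C_{yy}$, and put $A=a^2+a'^2$. Eliminating the other three transforms leaves

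$$
[s(s+\beta)+A]X=2aa'Y,
$$

$$
[s(s+\beta)(s+4\beta)+(s+2\beta)A]Y-2aa'(s+2\beta)X=2\beta(s+\beta).
$$

Solving gives (7).

The matrix of the linear system is the sum of an antisymmetric matrix and a negative semidefinite one. An eigenvector with purely imaginary eigenvalue must therefore have $C_{xy}=C_{yx}=0$ and $C_{yy}=C_{zz}$. The equations then force

$$
aC_{yy}=a'C_{xx},\qquad a'C_{yy}=aC_{xx}.
$$

If $a\ne a'$ there is no such eigenvector, so $C_{xx}\to0$. If $a=a'>0$ the only one is $(1,0,0,1,1)$, with eigenvalue zero. The sum $C_{xx}+C_{yy}+C_{zz}=1$ is then conserved, so $C_{xx}\to1/3$. Since $x_0\equiv0$ and $|C_{xx}|\le1$, bounded convergence proves (8).

For (9), put $E'=E+\sqrt s\,u$. Formula (7) gives

$$
0\le sX\le\frac{\gamma}{3\gamma+u^2},\qquad sX\to\frac{\gamma}{3\gamma+4u^2}\quad(s\to0,\ E>0).
$$

The limit has integral $\pi\sqrt{\gamma/12}$ over $u$. Denoting the Laplace transform of $S$ by $\hat S$, we have

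$$
\sqrt s\,\hat S(s)=\int du\int dE\;g(E)\,g(E+\sqrt s\,u)\;sX .
$$

For $D=2$ the density of states has only a logarithmic singularity. For $D>2$ it is a convolution of that density with a probability density. In both cases $g\in L^2$. Continuity of translations in $L^2$ and dominated convergence give

$$
\sqrt s\,\hat S(s)\to\pi\sqrt{\gamma/12}\int g^2 .
$$

For $D=1$, $g(E)=2/(\pi\sqrt{4J^2-E^2})$, and

$$
\int g(E)g(E+h)\,dE=\frac{\ln(J/|h|)}{\pi^2J}+O(1)\qquad(h\to0).
$$

The divergence comes from the band edge $E=2J$, near which $sX$ converges uniformly. Dominated convergence applies after division by $\ln(J/s)$, with an extra integrable factor $C(1+|\ln|u||)$. Thus $\int g^2$ is replaced by $\ln(J/s)/2\pi^2J$.

Since $S\ge0$, Karamata's theorem [14] applies. It states that $\hat S(s)\sim s^{-1/2}\ell(1/s)$, with $\ell$ slowly varying, implies $\int_0^tS\sim2\sqrt{t/\pi}\,\ell(t)$. This proves (9). ∎

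The two effects in [1] therefore have different fates. The giant oscillations of a condensate persist, with $S\to1/3$. In that case $m$ is one component of a single diffusing Bloch vector, as in the semiclassical picture of [6,8].

The antiferromagnetic order of a macroscopic Fermi sea is transient. By (9), its mean photon count grows only as $\Gamma\sqrt t$, with an extra logarithm in one dimension. On a small lattice $\mu_L$ consists of a few large point masses, which hides this decay.

## III. Feedback and control of the order

Ref. [5] proposed freezing the order by deepening the lattice at a favourable moment. Continuous feedback on the tunnelling was developed in [15], with a weak-measurement argument and simulations of eight fermions. State preparation by back-action alternating with a fixed Hamiltonian appears in [16], and common control of Bloch vectors with different frequencies in [17]. We combine these ideas to reach the largest possible order at arbitrarily large $N$.

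Two operations are allowed:

- A *tunnelling step* has the probe off and the tunnelling on.
- A *light step* has the probe on and the tunnelling off. It returns a reading $Z$, the photon count divided by $\Gamma$ and by the duration.

A *protocol* is a finite decision tree of such steps, branching on the readings. Its durations and decision rules do not depend on $N$. No staggered field is applied.

**Theorem 4.** *Let $U=0$ and $\Gamma\to\infty$. Suppose $\mu$ is either absolutely continuous or equal to $\delta_{2DJ}$, and has total mass $M>0$. For every $\epsilon>0$ there is a protocol after which*

$$
\liminf_{L\to\infty}\operatorname{Prob}\big(|\varphi|>M-\epsilon\big)\ge1-\epsilon .
$$

*For every protocol, $\operatorname{Prob}(|\varphi|>M+\epsilon)\to0$.*

The probability includes the record and a final measurement of $\varphi$. For the half-filled Fermi sea $M=1$, and $\varphi=\pm1$ are exactly the two Néel states. If the tunnelling is then left off, $F$ is conserved and the order remains.

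*Proof.* **1. Reduction to Bloch vectors.** The proofs of Lemmas 1–3 and Theorem 1(i) apply to any fixed on/off schedule, with $\theta$ constant while the probe is off. The limiting system is the profile $\mathbf r=(\mathbf r_E)$, which we equip with the uniform norm on $[0,2DJ]$. For the condensate only $E=2DJ$ is kept.

A tunnelling step of length $t$ rotates $\mathbf r_E$ about $z$ by $-2Et$. A light step of length $\tau$ applies a common rotation $R_\phi$ about $x$, with $\phi$ Gaussian of variance $4\gamma\tau$, and returns $Z=m^2$. Both steps are isometries.

By causality, the probability of a branch equals the probability that the readings meet its conditions under that branch's fixed schedule. There are finitely many branches. Their probabilities converge provided the decision thresholds avoid the countably many point masses of the limiting test statistics.

Append a last light step, which leaves the distribution of $F$ unchanged. Lemma 3, with $v=0$, identifies $\varphi^2$ with its reading. It therefore suffices to control $|m|$ in the limiting system. Since $|m|\le M$ on every branch, the upper bound follows.

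**2. A target sequence.** Consider $-E\sigma^z+\dot\theta\sigma^x$, with $\dot\theta$ lowered slowly from $0$ to $-h$. By the adiabatic theorem for a two-level system, $x_E$ ends arbitrarily close to $h/\sqrt{E^2+h^2}$ for each $E>0$. Bounded convergence gives a smooth path with final $m>M-\epsilon/3$.

Approximate this path by a step function. By Duhamel's formula we obtain a finite sequence of tunnelling steps and prescribed rotations $R_\phi$ with the same property. All its intermediate profiles are analytic in $E$. It remains to implement the prescribed rotations.

**3. What the readings determine.** Let $\Sigma$ be the group generated by

$$
(x,y,z)\mapsto(-x,-y,z),\qquad (x,y,z)\mapsto(x,y,-z).
$$

It preserves $m^2$, commutes with tunnelling, and conjugates $R_\phi$ to $R_{\pm\phi}$. So it is enough to follow the target sequence up to $\Sigma$.

After tunnelling for a time $t$, the reading is

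$$
q_{\mathbf r}(t)=\Big[\int(x_E\cos2Et+y_E\sin2Et)\,d\mu(E)\Big]^2 .
$$

Suppose two analytic profiles give the same derivatives of $q$ at zero. The expressions in brackets are analytic in $t$, so they agree up to a constant sign. Uniqueness of cosine and sine transforms gives $(x,y)=\pm(x',y')$ for $\mu$-almost every $E$, hence for all $E$ by analyticity. Then $z^2=z'^2$, so $z=\pm z'$ with a constant sign. The two profiles are therefore related by $\Sigma$.

**4. Implementing one rotation.** Let $\mathbf r$ be analytic, $\mathbf r^*=R_{\phi^*}\mathbf r$, and $\epsilon_1>0$. We construct a protocol and an $\epsilon_0>0$ with the following property: any profile within $\epsilon_0$ of $\Sigma\mathbf r$ ends within $\epsilon_1$ of $\Sigma\mathbf r^*$, with probability at least $1-\epsilon_1$.

The set $\mathcal O=\bigcup_\phi R_\phi\Sigma\mathbf r$ is compact. By step 3 and compactness, there are an integer $k$ and $\zeta>0$ such that

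$$
d(\mathbf r')=\max_{0\le j\le k}\big|q^{(j)}_{\mathbf r'}(0)-q^{(j)}_{\mathbf r^*}(0)\big|
$$

is at least $4\zeta$ at every point of $\mathcal O$ whose distance from $\Sigma\mathbf r^*$ is at least $\epsilon_1/2$. The function $d$ is Lipschitz on all profiles.

A *round* consists of a light step of unit length followed by a test. The test takes $k+1$ readings of length $\tau$, separated by tunnelling steps of length $\delta$, and estimates $d$ by finite differences. We stop and accept if the estimate is below a threshold chosen in $(2\zeta,3\zeta)$.

Define a reference point in $\mathcal O$ by starting from the nearest point of $\Sigma\mathbf r$ and applying only the unit light steps. Their angles have a density bounded below on the circle. Thus, in each round, the reference point has $d<\zeta$ with conditional probability at least some $p_0>0$. Allow $n$ rounds, where $(1-p_0)^n<\epsilon_1/2$.

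As $\tau\to0$, the probability that all rotation angles during the tests are below $\tau^{1/3}$ tends to one. On that event the actual profile stays within

$$
\epsilon_0+Cn(\delta+\tau^{1/3})
$$

of the reference point. Each finite-difference estimate has an additional error at most $C(\delta+\tau^{1/3}\delta^{-k})$.

Choose $\epsilon_0$ and $\delta$ small, and then $\tau$ small, so that:

- the exceptional event has probability below $\epsilon_1/2$;
- the displacement from the reference point is below $\epsilon_1/2$;
- each estimate is within $\zeta$ of the value of $d$ at the reference point.

A round with $d<\zeta$ is then accepted, and acceptance implies $d<4\zeta$. This proves the required property.

**5. Concatenation.** Apply step 4 to each rotation of the target sequence, choosing the tolerances backwards from the last. Require a final error below $\epsilon/3$ and a total failure probability below $\epsilon$. Since $M\le1$, success gives $|m|>M-2\epsilon/3$. Step 1 transfers this to $\varphi$. ∎

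## IV. Conclusions

For macroscopic Hubbard systems, global photon counting acts on the order parameter as one classical white noise, and the record reveals the magnitude of the response. This holds for bosons and fermions at any interaction strength. It proves that the efficiency scale $N^{-2}$ estimated in [5] is the true threshold, and it establishes measurement-induced long-range order without a mean-field approximation. Without interactions, that order is permanent exactly when $\mu$ has a point mass at positive energy. Feedback can nevertheless bring a Fermi sea arbitrarily close to saturated Néel order.

The long-time statements take $N\to\infty$ first, and the long-time behaviour for $U\ne0$ remains open. Theorem 4 gives a duration independent of $N$ but does not estimate its dependence on $\epsilon$. The control of critical exponents by non-Markovian feedback, also reviewed in [1], is not treated here.
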